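\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\OO}{\mathcal O}
\newcommand{\lf}{{\ell f}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Conormal GIT quotients and the fibers\\[2pt] of the moment map}
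\bigskip

{\small\begin{quote}
\noindent{\em Abstract.}
Let a torus act on a smooth variety $V$. We extend Proudfoot's description of the
symplectic quotient of $T^*V$ to every value of the moment map. When $V$ has torsion-free
equivariant cohomology, we embed the cohomology of this quotient in that of GIT quotients
of conormal varieties. For projective $V$ and regular values we deduce a hard Lefschetz
theorem, and we determine which classes the GIT quotients of $V$ itself fail to see.
\end{quote}}
\bigskip

\noindent
Let $G$ be a complex torus acting with finite kernel on a smooth variety $V$ that is
projective over an affine variety. Let $\mu:T^*V\to\g^*$ be the moment map, and let
$M_\la=[\mu^{-1}(\la)/G]$. Proudfoot \cite[1.5]{P} proved that if $\la$ is a regular value,
then $M_\la$ is an affine bundle over a nonseparated union of the orbifold GIT quotients
$X_i$ of $V$. This gives a ring homomorphism
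$$\Psi:H^*(M_\la)\to\bigoplus_i H^*(X_i).$$
He conjectured that $\Psi$ is injective when $\OO(V)^G=\C$ \cite[2.1]{P}. He observed that
the ring $H^*(M_\la)$ would then be {\em level}: each nonzero homogeneous class would have
a nonzero multiple in the top degree $2d$, where $d=\dim V-\dim G$.
The closest earlier work concerns three kinds of spaces.

\vspace{.2cm}
\noindent{\bf Representations.}
For linear $V$ the space $M_\la$ is a hypertoric variety, and the conjecture is a theorem
\cite[2.8]{P}. Hausel and Sturmfels \cite{HS} expressed the Betti numbers in terms of a
matroid and proved an injective form of hard Lefschetz; see also Swartz \cite{Sw}.
De Concini, Procesi and Vergne \cite{DPV} described the same rings by means of rational
functions with poles on a hyperplane arrangement.

\vspace{.2cm}
\noindent{\bf Grassmannians of planes.}
For the maximal torus acting on $G(2,n)$ one obtains hyperpolygon spaces. As explained in
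\cite{P}, the conjecture follows in this case from a theorem of Konno \cite[7.6]{Ko}.

\vspace{.2cm}
\noindent{\bf Semiprojective varieties.}
Hausel and Rodriguez Villegas \cite{HRV} prove purity for smooth semiprojective varieties,
and injective hard Lefschetz when the core is equidimensional. To apply this to $M_\la$ one
must degenerate it to such a variety. That can be done in the two cases above, but we know
of no such degeneration for general $V$.

\vspace{.2cm}
We first remove the regularity hypothesis from Proudfoot's theorem. Call an equivariant ample
line bundle $L$ {\em $\la$-nice} if $\la$ vanishes on the Lie algebra of the stabilizer of
every $L$-semistable point. The following is Theorem \ref{torsor}.

\begin{thmA}
For every $\la\in\g^*$, let $X^\la$ be the union of the stacks $[V^{ss}(L)/G]$ over all
$\la$-nice $L$. Then $M_\la$ is a Zariski locally trivial torsor over $X^\la$ under the
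cotangent stack of $X^\la$.
\end{thmA}

Our main result extends the injectivity theorem \cite[2.8]{P} from representations to general
$V$, and from regular values to all values. The GIT quotients of $V$ are in general too few
for this purpose. We replace the zero section of $T^*V$ by a different Lagrangian: the union of
the conormal bundles $\Lambda_F$ of the Bia{\l}ynicki-Birula cells, indexed by the components
$F$ of $V^G$. A character $\chi$ defines a fiberwise semistable locus
$\Lambda_F(\chi)\subseteq\Lambda_F$, whose quotient is a bundle of toric varieties over $F$.
For a representation with $\OO(V)^G=\C$ we may take the only $\Lambda_F$ to be $V$ itself.

Call $V$ {\em contracting} if $\OO(V)^G=\C$ and $V^G\neq\emptyset$. Projective varieties are
contracting, and contracting varieties have free equivariant cohomology. The following combines
Theorem \ref{conormal} and Corollary \ref{lefschetz}.

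\begin{thmB}
Suppose that $H^*_G(V)$ is torsion-free over $H^*_G(pt)$. For every $\la\in\g^*$ there is an
injective ring homomorphism
$$\Phi:H^*(M_\la)\to\bigoplus_{F}\ \bigoplus_{\chi\ \la\text{-nice}}H^*_G(\Lambda_F(\chi)).$$
If $V$ is contracting and $\la$ is regular, each summand is the cohomology of a projective
orbifold of dimension $d$, and there is a class $\eta\in H^2(M_\la)$ such that
$\eta^{d-k}:H^k(M_\la)\to H^{2d-k}(M_\la)$ is injective for all $k\le d$.
\end{thmB}

The hypothesis cannot be weakened, since at $\la=0$ it is equivalent to injectivity.
We also find the kernel of the original map $\Psi$ for every contracting $V$
(Theorem \ref{kernel}), and this leads to a sharp criterion (Theorem \ref{criterion}).
Call two components of $V^G$ equivalent if every equivariant line bundle has the same weight on
both, and call the union of an equivalence class a {\em cluster}.

\begin{thmC}
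Let $V$ be contracting. If $H^*(V)\to H^*(C)$ is surjective for every cluster $C$, then $\Psi$
is injective. The converse holds when $\dim G=1$. In any dimension, the condition is equivalent
to the injectivity of $\Psi$ for $V\times W$, where $W$ is any one representation with finite
kernel such that $V\times W$ is contracting.
\end{thmC}

For instance, the conjecture holds for every torus action on a projective variety whose
cohomology is generated by divisors, and it fails for a circle acting on a quadric.

Section \ref{s1} proves Theorem A. Section \ref{s2} shows that a class on $M_\la$ is determined
by its polar parts at the fixed points of $V$, and computes the Betti numbers of $M_\la$.
Sections \ref{s3} and \ref{s4} prove Theorems C and B. It is natural to ask whether $G$ can be
any reductive group. Example \ref{nonabelian} shows that Theorem A, purity and hard Lefschetz
all fail for $GL_2$.

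\section{A torsor}\label{s1}

We work over $\C$, with rational cohomology, so $H^*(M_\la)=H^*_G(\mu^{-1}(\la))$.
The variety $V$ is connected, and $r=\dim G\geq 1$. We write $G_p$ for the stabilizer of $p$ and
$\g_p$ for its Lie algebra. Call a subtorus {\em active} if $\la$ is nonzero on its Lie algebra.
For any $G$-variety $Y$, put
$$Y^\la=\{p\in Y\mid \la|_{\g_p}=0\}=Y\smallsetminus\bigcup_{S\text{ active}}Y^S.$$
This set is open, because only finitely many stabilizers occur. It contains the set $Y^\lf$ of
points with finite stabilizer.

Let $L$ be an equivariant ample line bundle on $V$. A section $s$ has {\em weight} $w$ if
$s(gp)=w(g)\,g\cdot s(p)$. Let $\D_p\subseteq\Char(G)_\R$ be the convex hull of the points $w/m$
such that $m>0$ and $L^{m}$ has a section of weight $w$ that is nonzero at $p$. For rational $\xi$,
let $L(\xi)$ be a power of $L$ with the linearization shifted so that $\xi$ becomes the origin.
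We use the following standard facts (see \cite[\S1.1]{DH} and \cite[\S2]{BH}).
\begin{itemize}
\item The point $p$ is $L(\xi)$-semistable if and only if $\xi\in\D_p$.
\item Only finitely many sets $\D_p$ occur. Each is a rational polyhedron whose affine span is
a translate of $\g_p^\perp$.
\item The normalization of $\overline{Gp}$ is the toric variety of $\D_p$, and the faces of
$\D_p$ are the $\D_q$ with $q\in\overline{Gp}$.
\end{itemize}
If $p$ lies in a component $F$ of $V^G$, then $\D_p$ is a single point, which we denote $w_L(F)$.

The scheme $\mu^{-1}(0)$ is a group scheme over $V$ under fiberwise addition, and its quotient
by $G$ is the (underived) cotangent stack of $[V/G]$. The next statement is therefore Theorem A.
The description of the image goes back to Crawley-Boevey \cite{CB} and is used in \cite[1.3]{P}.

\begin{theorem}\label{torsor}
Let $\la\in\g^*$ be arbitrary. Then $V^\la$ is the union of the sets $V^{ss}(L)$ over all
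$\la$-nice $L$. It is the image of $\mu^{-1}(\la)$ in $V$, and $\mu^{-1}(\la)\to V^\la$ is a
torsor under $\mu^{-1}(0)$ that has $G$-invariant sections over a $G$-stable open cover.
This map is a homotopy equivalence, so $H^*(M_\la)\cong H^*_G(V^\la)$.
\end{theorem}

\begin{proof}
Fix $L$ and $p\in V^\la$. Choose a rational $\xi\in\D_p$ that avoids the affine span of $\D_q$
whenever that span does not contain $\D_p$. Then $p$ is $L(\xi)$-semistable. If $q$ is
$L(\xi)$-semistable, the affine span of $\D_q$ contains $\D_p$, so $\g_q\subseteq\g_p$ and
$q\in V^\la$. Thus $L(\xi)$ is $\la$-nice. This proves the first claim.

The moment map sends $T_p^*V$ into $\g_p^\perp$, so the image of $\mu^{-1}(\la)$ lies in $V^\la$.
Let $p\in V^\la$. By the second fact above, $\g_p^\perp$ is spanned by the weights $\chi_j$ of
finitely many ratios $f_j$ of eigensections that are nonzero at $p$. Write $\la=\sum c_j\chi_j$.
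The form $\theta=\sum c_j\,df_j/f_j$ is invariant, is regular on a $G$-stable neighborhood of $p$,
and satisfies $\mu\circ\theta=\la$. Translation by $\theta$ identifies $\mu^{-1}(0)$ with
$\mu^{-1}(\la)$ over this neighborhood.

The fibers over $V^\la$ are affine subspaces of cotangent spaces. A partition of unity therefore
gives a continuous global section, and $\mu^{-1}(\la)$ retracts onto it linearly.
\end{proof}

The point $\theta(p)$ has stabilizer $G_p$. Hence $\la$ is a regular value exactly when
$V^\la=V^\lf$. In that case the $\la$-nice bundles are the {\em nice} bundles of \cite{P}, whose
quotients are the $X_i$, and we recover \cite[1.5]{P}.

\section{A localization theorem}\label{s2}

Let $Y$ be a smooth quasiprojective $G$-variety. For a subtorus $S$, let $Y_{(S)}$ be the set of
points whose stabilizer has identity component $S$. The following argument is due in substance to
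Duflot \cite{Du}; compare \cite{AFP} and, for representations, \cite{DPV}.

\begin{lemma}\label{duflot}
The restriction $H^*_G(Y)\to H^*_G(Y^\la)$ is surjective, and its kernel is the sum of the Gysin
images of $H^*_G(Y^S)$ over active $S$. Moreover $H^*_G(Y^\la)$ injects into the sum of the
$H^*_G(Y_{(S)})$ over inactive $S$.
\end{lemma}

\begin{proof}
List the subtori with $Y_{(S)}\ne\emptyset$ as $S_1,S_2,\dots$, so that the inactive ones come
first and $S_i\subseteq S_j$ implies $i\le j$. Then $U_j=\bigcup_{i\le j}Y_{(S_i)}$ is open, and
$Y_{(S_j)}=Y^{S_j}\cap U_j$ is smooth and closed in $U_j$. The torus $S_j$ has no invariants in
the normal bundle, so the Euler class is not a zero divisor \cite[13.4]{AB}. The Gysin sequence
therefore breaks into short exact sequences (we omit degree shifts)
$$0\to H_G^*(Y_{(S_j)})\to H_G^*(U_j)\to H_G^*(U_{j-1})\to0,$$
and a class on $U_j$ that vanishes on both $U_{j-1}$ and $Y_{(S_j)}$ is zero. This gives the
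surjectivity and the injectivity. The same argument applied to $Y^{S_j}$ shows that
$H^*_G(Y^{S_j})\to H^*_G(Y_{(S_j)})$ is onto. So a class on $Y$ that vanishes on $U_{j-1}$ can be
made to vanish on $U_j$ by subtracting a Gysin image from $Y^{S_j}$. Induction on $j$ gives the
kernel.
\end{proof}

Let $R=H^*_G(pt)=\operatorname{Sym}\Char(G)_\Q$. Let $K$ be the ring obtained by inverting all
nonzero characters, and let $K_S\subseteq K$ be the subring in which we invert only those that are
trivial on $S$. Define the $R$-module
$$E=K\Big/\sum_{S\text{ active}}K_S.$$
For a component $F$ of $Y^G$, the Euler class $e_F$ of the normal bundle $N_F$ is invertible in
$H^*(F)\otimes K$. The {\em polar part} at $F$ of a class $\alpha\in H^*_G(Y)$ is
$$\rho_F(\alpha)=\big[\alpha|_F/e_F\big]\in H^*(F)\otimes E.$$
For representations, the next theorem follows from the results of \cite[\S\S2--3]{DPV}.

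\begin{theorem}\label{local}
Suppose that $H^*_G(Y)$ is torsion-free. A class $\alpha\in H^*_G(Y)$ vanishes on $Y^\la$ if and
only if $\rho_F(\alpha)=0$ for every $F$.
\end{theorem}

\begin{proof}
If $\alpha$ is the Gysin image of $\beta\in H^*_G(Y^S)$, then
$\alpha|_F/e_F=\beta|_F/e(N_F^S)$ lies in $H^*(F)\otimes K_S$. With Lemma \ref{duflot}, this proves
one implication. For the other we need a cancellation property.

\smallskip
\noindent{\em Claim. Let $W$ be a representation with $W^G=0$. If $e(W)\alpha$ vanishes on
$(Y\times W)^\la$, then $\alpha$ vanishes on $Y^\la$.}
\smallskip

By induction we may assume that $W$ is a line, of weight $a\neq0$. Put
$Y'=Y\times(W\smallsetminus0)$. Multiplication by $a$ is injective on $H^*_G(Y)$, so the Gysin
sequence shows that $H_G^*(Y\times W)\to H_G^*(Y')$ is onto. By Lemma \ref{duflot}, so is
$H^*_G(Y')\to H^*_G(Y'^\la)$. Hence $H^*_G((Y\times W)^\la)\to H^*_G(Y'^\la)$ is onto.
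The complement of $Y'^\la$ in $(Y\times W)^\la$ is $Y^\la\times 0$, so the Gysin map from
$H^*_G(Y^\la)$ is injective. It sends $\alpha$ to $a\alpha$, which proves the claim.

Now suppose that all polar parts of $\alpha$ vanish. Let $i$ be the inclusion of $Y^G$. By the
localization theorem, $\alpha=\sum_F i_*(\alpha|_F/e_F)$ in $H^*_G(Y)\otimes_R K$. So we can write
$$\alpha=\sum_j i_*(\gamma_j)/e(W_j),$$
where $\gamma_j\in H^*_G(Y^G)$, and $W_j$ is a representation with $W_j^G=0$ on which some active
subtorus $S_j$ acts trivially. Let $W=\bigoplus W_j$. As there is no torsion, the identity
$$e(W)\,\alpha=\sum_j e(W/W_j)\,i_*(\gamma_j)$$
holds in $H^*_G(Y)=H^*_G(Y\times W)$. Its $j$th term is a Gysin image from $Y^G\times W_j$. That
subvariety is fixed by $S_j$, so it misses $(Y\times W)^\la$. The claim now applies.
\end{proof}

We return to $V$. Choose a cocharacter $\nu$ with $V^\nu=V^G$, and call a representation
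{\em positive} if all its weights are positive on $\nu$. Split $N_F=N_F^+\oplus N_F^-$ by the sign
of the weights on $\nu$. Let $A_F$ be the set of $p$ such that $\lim_{t\to0}\nu(t)p$ exists and
lies in $F$. It is smooth and locally closed, and fibers over $F$ \cite{BB}. Locally over $F$ it is
equivariantly a product with a fiber of $N_F^+$, as one sees by lifting a weight basis of the
conormal bundle of $F$ in $A_F$ to eigenfunctions.

Suppose that $V$ is contracting. Nonconstant eigenfunctions vanish on $V^G$, so no product of them
is invariant. We can therefore take $\nu$ to be positive on their weights, and we always do so.
Then each $F$ is projective, and the $A_F$ cover $V$. Call $\langle w_L(F),\nu\rangle$ the
{\em height} of $F$. For $p\in A_F$, the point $w_L(F)$ is the unique vertex of $\D_p$ at which $\nu$
is minimal. Listing the $A_F$ by increasing height gives a filtration of $V$ by open sets, whose
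Gysin sequences are short exact by \cite[13.4]{AB}. In particular $H^*_G(V)$ is free over $R$, and
its quotient by $R^{>0}H^*_G(V)$ is $H^*(V)$.

\begin{corollary}\label{betti}
Let $V$ be contracting. For every $\la$ the Hodge structure on $H^*(M_\la)$ is pure. For regular
$\la$ the Poincar\'e polynomial is
$$P(M_\la,t)=\sum_F t^{2\codim A_F}\,P(F,t)\,h_F(t^2).$$
Here $h_F=0$ if the weights of $N_F^+$ do not span $\Char(G)_\Q$. Otherwise
$h_F(q)=q^{n-r}T(1,1/q)$, where $n$ is the rank of $N_F^+$ and $T$ is the Tutte polynomial of its
list of weights.
\end{corollary}

\begin{proof}
The ring $H^*(M_\la)$ is a quotient of $H^*_G(V)$, which embeds in the pure ring
$H^*(V^G)\otimes R$. Let $U\subset U'=U\cup A_F$ be consecutive open sets in the filtration. Both
maps $H^*_G(U')\to H^*_G(U)\to H^*_G(U^\la)$ are onto, so the Gysin sequence of
$A_F^\la\subseteq U'^\la$ is short exact. Let $W$ be the fiber of $A_F\to F$. By Lemma \ref{duflot}
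and Leray--Hirsch, $H^*_G(A_F^\la)\cong H^*(F)\otimes H^*_G(W^\la)$. For regular $\la$ the last
factor is the cohomology of a hypertoric variety, whose Poincar\'e polynomial is $h_F(t^2)$
\cite{HS,DPV}.
\end{proof}

\begin{remark}
Little is lost by requiring a fixed point. If $\OO(V)^G=\C$, the invertible eigenfunctions define an
equivariant map $V\to G/H$, whose fiber $V'$ is contracting for $H^0$. Then $V=G\times^HV'$, and
$H^*(M_\la)$ is the $H/H^0$-invariant part of the corresponding ring for $V'$.
\end{remark}

\section{A criterion}\label{s3}

In this section $V$ is contracting and $\la$ is regular. The ring $H^*(M_\la)=H^*_G(V^\lf)$ does not
depend on $\la$, so we may assume that every nontrivial subtorus is active. Grade $K$ by placing
characters in degree one. Let $\Omega\subset K$ be the span of the fractions $1/(a_1\cdots a_r)$,
where the $a_i$ are linearly independent characters. We need three facts.
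\begin{enumerate}
\item[(E1)] The module $E$ vanishes in degrees above $-r$, and $\Omega$ maps isomorphically onto
its part of degree $-r$ \cite[Theorem 1]{BV}.
\item[(E2)] Every nonzero homogeneous element of $E$ has a nonzero $R$-multiple in $\Omega$.
\item[(E3)] Every $\omega\in\Omega$ is a combination of fractions $1/(a_1\cdots a_r)$ such that
$\omega$ has a pole along each $a_i$. This follows by iterating the Orlik--Solomon--Terao exact
sequence \cite[\S4]{BV}.
\end{enumerate}
To prove (E2), use (E1) to find a nonzero homogeneous multiple $x$ that is killed by a basis
$t_1,\dots,t_r$ of characters. The derivations $\partial/\partial t_i$ act on $E$, and
$0=\sum_i\frac{\partial}{\partial t_i}(t_ix)=(r+\deg x)x$. So $\deg x=-r$.

For $\alpha\in H^*(M_\la)$ put $\omega_F(\alpha)=\int_F\rho_F(\alpha)\in E$. This is $R$-linear in
$\alpha$. By (E1), all polar parts vanish if $\deg\alpha>2d$. If $\deg\alpha=2d$, then
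$\omega_F(\alpha)\in\Omega$ and $\rho_F(\alpha)=[pt]\otimes\omega_F(\alpha)$. So by Theorem
\ref{local}, a class of degree $2d$ is determined by the $\omega_F(\alpha)$.

Fix $L$. The bundle $L(\xi)$ is nice exactly when $\xi$ avoids all $\D_q$ of dimension less than $r$.
For such $\xi$ and for $\alpha\in H^{2d}(M_\la)$, let $f_\alpha(\xi)$ be the integral of $\alpha$
over the projective orbifold $[V^{ss}(L(\xi))/G]$. The next lemma is a form of the relation between
such integrals and fixed point data found by Jeffrey and Kirwan \cite{JK}. We give a direct proof
that allows $V$ to be noncompact. Classes of orbit closures are used in a related way by Heinloth
and Zhang \cite{HZ}.

\begin{lemma}\label{laplace}
The group $H^{2d}(M_\la)$ is spanned by the classes $[Gp]$ with $p\in V^\lf$. For $\alpha$ in this
group, $f_\alpha=0$ if and only if $\sum_{w_L(F)=v}\omega_F(\alpha)=0$ for every $v$.
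\end{lemma}

\begin{proof}
Filter $V^\lf$ by closed $G$-stable sets whose successive differences $Z$ are smooth, connected,
and each contained in one stable locus. The group $H_G^{2d-2\codim Z}(Z)$ is the top cohomology of
the orbifold $Z/G$, so it is spanned by the class of an orbit. All orbits are closed in $V^\lf$, and
the Gysin sequences give the first claim.

For $\alpha=[Gp]$ we have $f_\alpha=|G_p|^{-1}\mathbf 1_{\D_p}$. The fixed points $y$ of
$\overline{Gp}$ correspond to the vertices of $\D_p$. Let $C_y$ be the tangent cone at the vertex,
translated to the origin. Localization on the toric variety of $\D_p$ \cite[\S\S4--5]{Br} gives
\begin{equation}\label{orbit}
[\overline{Gp}]=\sum_y\epsilon_y\,[y]\ \text{ in }H^*_G(V)\otimes_RK,\qquad
\epsilon_y(x)=|G_p|^{-1}\int_{C_y}e^{-\langle\xi,x\rangle}d\xi .
\end{equation}
Here $d\xi$ is normalized by $\Char(G)$, and the integral is continued to a rational function of
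$x\in\g$. Triangulating $C_y$ shows that $\epsilon_y\in\Omega$. Thus
$\omega_F([Gp])=\sum_{y\in F}\epsilon_y$.

Brion's formula \cite[Ch.~8]{Ba} says that the Laplace transform of a polyhedron containing no line
is the sum of the transforms of its vertex cones. By linearity we obtain, for every $\alpha$ and all
real $x$ near $\nu$,
$$\int f_\alpha(\xi)\,e^{-\langle\xi,x\rangle}d\xi
=\sum_Fe^{-\langle w_L(F),x\rangle}\,\omega_F(\alpha)(x),$$
where $f_\alpha$ is extended as a combination of indicator functions. It is constant near each nice
$\xi$, so it vanishes at all nice $\xi$ if and only if its Laplace transform vanishes. Exponentials
with distinct exponents are linearly independent over the rational functions, and the lemma follows.
\end{proof}

\begin{theorem}\label{kernel}
A class $\alpha\in H^*(M_\la)$ lies in the kernel of $\Psi$ if and only if
$$\sum_{F\subseteq C}\omega_F(\alpha\beta)=0
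\qquad\text{for every cluster $C$ and every }\beta\in H^*_G(V).$$
There is one ample $L$ such that the nice quotients by the twists $L(\xi)$ already give this kernel.
\end{theorem}

\begin{proof}
We may assume that $\alpha$ is homogeneous. Fix $L$. The ring $H^*_G(V)$ surjects onto the cohomology
of each nice quotient \cite[5.4]{Ki}; for the stratification of a variety that is projective over
affine, see \cite[\S2.1]{HL}. By Poincar\'e duality, $\alpha$ vanishes on all nice quotients by
twists of $L$ if and only if $f_{\alpha\beta}=0$ for all $\beta$ of degree $2d-\deg\alpha$. By Lemma
\ref{laplace} this says that
\begin{equation}\label{oneL}
\sum_{w_L(F)=v}\omega_F(\alpha\beta)=0
\end{equation}
for all $v$ and all such $\beta$. By (E2) we may drop the restriction on the degree of $\beta$.

Each fiber of $w_L$ is a union of clusters, so the stated condition implies \eqref{oneL} for every
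$L$. It remains to find an ample $L$ whose fibers are the clusters. For each pair of distinct
clusters, the difference of weights is a nonzero homomorphism from the equivariant Picard group to
a lattice. Some $L_1$ lies outside the kernels of these finitely many homomorphisms. Take
$L=L_0^m\otimes L_1$, with $L_0$ ample and $m\gg0$.
\end{proof}

We now prove Theorem C, together with its analogue for levelness. Note that $V\times W$ is
contracting exactly when $W$ is positive for some allowed choice of $\nu$.

\begin{theorem}\label{criterion}
Let $W$ be a positive representation whose weights span $\Char(G)_\Q$. Consider the statements:
\begin{enumerate}
\item[(i)] $H^*(V)\to H^*(C)$ is surjective for every cluster $C$;
\item[(ii)] $\Psi$ is injective for $V\times W$;
\item[(iii)] $\Psi$ is injective for $V$.
\end{enumerate}
Then {\rm(i)}$\Leftrightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}, and all three are equivalent if $r=1$.
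The same implications hold if ``cluster'' is replaced by ``component of $V^G$'' and ``$\Psi$ is
injective'' by ``$H^*(M_\la)$ is level''.
\end{theorem}

\begin{proof}
Assume (i). By the graded Nakayama lemma, $H^*_G(V)\to H^*_G(C)$ is onto. So in Theorem \ref{kernel}
we can choose $\beta$ to be any class on one component $F$ of $C$ and zero on the others. Poincar\'e
duality on $F$ shows that an element of $\ker\Psi$ has $\rho_F=0$ for all $F$. It is then zero by
Theorem \ref{local}. This proves (iii). It also proves (ii), because $V\times W$ has the same
cohomology and the same clusters as $V$.

Suppose that (i) fails for $C$. Choose a nonzero $\gamma\in H^*(C)$ with $\int_C\gamma\beta=0$ for
all $\beta\in H^*(V)$. Let $W'\subseteq W$ be a subrepresentation whose weights $a_1,\dots,a_r$ form
a basis. Let $\alpha$ be the Gysin image of $\gamma$ under $C\times W'\to V\times W$. Then
\begin{equation}\label{witness}
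\rho_F(\alpha)=\gamma|_F\otimes\frac1{a_1\cdots a_r}\quad\text{for }F\subseteq C,
\qquad\rho_F(\alpha)=0\quad\text{otherwise}.
\end{equation}
By (E1) and Theorem \ref{local}, $\alpha$ is nonzero on the symplectic quotient. Since $R^{>0}$ kills
$\Omega$ in $E$, the sum $\sum_{F\subseteq C}\omega_F(\alpha\beta)$ depends only on the image of
$\beta$ in $H^*(V)$, and it vanishes by the choice of $\gamma$. Hence $\alpha\in\ker\Psi$, and (ii)
fails.

If $r=1$, we can find such a class on $V$ itself. By Poincar\'e duality the Gysin image of $\gamma$
vanishes in $H^*_c(V)$, and hence in $H^*(V)$. So its equivariant Gysin image has the form
$a_1\alpha$, and this $\alpha$ satisfies \eqref{witness}. Thus (iii) fails.

Finally, by (E2), a homogeneous class $\alpha$ has no nonzero multiple in degree $2d$ if and only if
$\omega_F(\alpha\beta)=0$ for all $F$ and $\beta$. This is the condition of Theorem \ref{kernel} with
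components in place of clusters, so the same proof applies to levelness.
\end{proof}

\begin{corollary}\label{divisors}
If $H^*(V)$ is generated by Chern classes of line bundles, then $\Psi$ is injective. If $V^G$ is
finite, then $H^*(M_\la)$ is level.
\end{corollary}

\begin{proof}
The second claim is immediate. For the first, every line bundle can be linearized, so the classes
$c_1^G(L)$ generate $H^*_G(V)$ as an $R$-algebra. Localize, and evaluate at a point of $\g$ at which
no nonzero character vanishes. We find that their images generate $H^*(V^G;\C)$. On a cluster $C$,
the image of $c_1^G(L)$ is $c_1(L|_C)$ plus one constant. So the classes $c_1(L|_C)$ generate
$H^*(C)$, and (i) holds.
\end{proof}

This includes the linear case \cite[2.8]{P}. Konno's case satisfies (i) as well, since its clusters
are single points. In top degree, Theorem \ref{kernel} can be made independent of any knowledge of
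$H^*_G(V)$.

\begin{proposition}\label{top}
The map $\alpha\mapsto(\omega_F(\alpha))_F$ identifies $H^{2d}(M_\la)$ with the space of families
$\omega_F\in\Omega$ such that
\begin{enumerate}
\item[(a)] $\omega_F$ has poles only along weights of $N_F$;
\item[(b)] for each primitive character $a$ and each projective component $Z$ of $V^{\ker a}$, the
sum $\sum_{F\subseteq Z}\omega_F$ has no pole along $a$.
\end{enumerate}
If $V^G$ is finite, then $\Psi$ is injective if and only if no such nonzero family sums to zero on
every cluster.
\end{proposition}

\begin{proof}
We know that the map is injective. Lift a class to a combination $\alpha$ of orbit closures. By
\eqref{orbit}, $\omega_F(\alpha)=\int_F\alpha/e_F$ holds in $K$, which gives (a). Let $e_Z$ be the
Euler class of the normal bundle of $Z$. The determinant of multiplication by $e_Z$ on the free
module $H^*_G(Z)$ can be computed on $Z^G$, and is a product of characters not proportional to $a$.
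Therefore $\sum_{F\subseteq Z}\omega_F(\alpha)=\int_Z\alpha/e_Z$ has no pole along $a$.

Conversely, take a nonzero family, and let $F$ have least height among the components with
$\omega_F\neq0$. Let $a$ be a primitive character that is not proportional to a weight of $N_F^+$,
and let $Z$ be the component of $V^{\ker a}$ containing $F$. The normal weights of $F$ in $Z$ are
negative, so a general point of $Z$ flows to $F$ as $t\to\infty$. Nonconstant eigenfunctions
therefore vanish on $Z$, and $Z$ is projective. As $F$ is the sink of $Z$, the other fixed components
in $Z$ have strictly smaller height. By (b), $\omega_F$ has no pole along $a$.

By (E3), $\omega_F$ is then a combination of fractions $1/(a_1\cdots a_r)$ in the weights of $N_F^+$.
Such a fraction equals $\omega_F([Gp])$ for a general point $p$ of the corresponding coordinate
subspace in a fiber of $A_F$. Any other $F'$ with $\omega_{F'}([Gp])\neq0$ has greater height than
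$F$. Subtracting these classes and repeating proves surjectivity.

If $V^G$ is finite, the ring is level, so the ideal $\ker\Psi$ vanishes if and only if it vanishes in
degree $2d$. Now apply Theorem \ref{kernel}.
\end{proof}

\begin{example}
For $r>1$, statement (iii) need not imply (i). Let $V=G(3,6)$, and let $G$ be the torus
$\{t_1t_2t_3=t_4t_5t_6\}$ modulo scalars. The only cluster that is not a point consists of the
coordinate planes $p_{123}$ and $p_{456}$, so (i) fails. A family that sums to zero on every cluster
is supported at these two points. The tangent weights at $p_{123}$ are pairwise independent, so each
$Z$ through $p_{123}$ is a point or a line, and misses $p_{456}$. By (b), the entry at $p_{123}$ has
no poles. So the family is zero, and $\Psi$ is injective.
\end{example}

\section{A different Lagrangian}\label{s4}

Let $V$ and $\la$ be arbitrary again, and let $\Lambda_F\subseteq T^*V$ be the conormal bundle of
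$A_F$. Locally over $F$ it is equivariantly a product with a fiber $W$ of $N_F^+\oplus(N_F^-)^*$,
which is a positive representation. For a character $\chi$, let $W(\chi)$ be the set where some
polynomial whose weight is a positive multiple of $\chi$ is nonzero. These sets fit together into an
open subset $\Lambda_F(\chi)$ of $\Lambda_F$, and only finitely many such subsets occur. Call $\chi$
{\em $\la$-nice} for $F$ if $\emptyset\neq\Lambda_F(\chi)\subseteq\Lambda_F^\la$. In the sums below
we take one $\chi$ for each subset.

Reversing the negative weights is a familiar device. The linearization theorem of \cite{GGK} uses it
to write a symplectic reduction, up to cobordism, as a sum of toric bundles over the fixed components.

\begin{theorem}\label{conormal}
Restriction from $H^*_G(T^*V)$ descends to a ring homomorphism
$$\Phi:H^*(M_\la)\to\bigoplus_F\ \bigoplus_{\chi\ \la\text{-nice}}H^*_G(\Lambda_F(\chi)).$$
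It is injective for every $\la$ if and only if $H^*_G(V)$ is torsion-free.
\end{theorem}

\begin{proof}
The variety $\Lambda_F$ has fixed locus $F$, its equivariant cohomology is the free module
$H^*(F)\otimes R$, and the normal bundle of $F$ in it has Euler class $\pm e_F$. By Theorem
\ref{local} for $\Lambda_F$, a class $\alpha\in H^*_G(T^*V)=H^*_G(V)$ vanishes on $\Lambda_F^\la$ if
and only if $\rho_F(\alpha)=0$. The first implication in the proof of that theorem did not use
torsion-freeness. So we always have a map $H^*(M_\la)\to\bigoplus_FH^*_G(\Lambda_F^\la)$, and it is
injective when $H^*_G(V)$ is torsion-free.

We must show that $H^*_G(\Lambda_F^\la)$ injects into $\bigoplus_\chi H^*_G(\Lambda_F(\chi))$.
Consider first the fiber $W$, and let $0\ne\beta\in H^*_G(W^\la)$. By Lemma \ref{duflot}, $\beta$ is
nonzero on $W_{(S)}$ for some inactive $S$. If $S=G$, then $\la=0$, and we take $\chi=0$. Otherwise
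$W_{(S)}$ is the locally free locus of the contracting $G/S$-variety $W^S$, and a splitting of $G$
gives
$$H^*_G(W_{(S)})\cong H^*_S(pt)\otimes H^*_{G/S}(W_{(S)}).$$
By Corollary \ref{divisors}, $\beta$ is nonzero on $W^S(\chi)$ for all $\chi$ in some open chamber
of characters of $G/S$. Choose $\chi$ in this chamber so that every subspace that is spanned by
weights of $W$ and contains $\chi$ contains all of $\Char(G/S)$. Then
$\g_q\subseteq\operatorname{Lie}S$ for every $q\in W(\chi)$, so $\chi$ is $\la$-nice. Since
$W^S(\chi)\subseteq W(\chi)$, the class $\beta$ is nonzero on $W(\chi)$.

The ring $R$ surjects onto $H^*_G(W^\la)$ by Lemma \ref{duflot}, and onto each $H^*_G(W(\chi))$ by
Kirwan surjectivity. Hence the equivariant Leray spectral sequences of $\Lambda_F^\la$ and
$\Lambda_F(\chi)$ over $F$ have constant coefficients and degenerate. On associated graded spaces our
map is
$$H^*(F)\otimes H^*_G(W^\la)\to H^*(F)\otimes\bigoplus_\chi H^*_G(W(\chi)),$$
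which we have just shown to be injective.

For the converse take $\la=0$. Then $\chi=0$ is $\la$-nice and $\Lambda_F(0)=\Lambda_F$. So
$\ker\Phi$ is the kernel of $H^*_G(V)\to H^*_G(V^G)$, which is the torsion submodule.
\end{proof}

\begin{corollary}\label{lefschetz}
Let $V$ be contracting, $\la$ regular, and $L$ equivariant and ample. For a general class $\eta$ in
$\Q\,c_1^G(L)+\Char(G)_\Q$, the map $\eta^{d-k}:H^k(M_\la)\to H^{2d-k}(M_\la)$ is injective for all
$k\le d$. In particular the Betti numbers satisfy $b_k\le b_{k+2}$ and $b_k\le b_{2d-k}$ for $k<d$.
\end{corollary}

\begin{proof}
As in Section \ref{s3}, we may assume that every nontrivial subtorus is active. For $\la$-nice $\chi$,
the quotient $Y_{F,\chi}=\Lambda_F(\chi)/G$ is then an orbifold of dimension $d$. It is projective
over $F$ because $W$ is positive, and a multiple of $\chi$ descends to a relatively ample class.
The pullback of $c_1(L|_F)$ differs from the restriction of $c_1^G(L)$ by a character. So our space of
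classes contains one that is ample on $Y_{F,\chi}$, and hard Lefschetz holds there for that class.
The Lefschetz property is Zariski open, so a general $\eta$ has it on all of the finitely many
$Y_{F,\chi}$. If $\alpha\in H^k(M_\la)$ and $\eta^{d-k}\alpha=0$, it follows that $\Phi(\alpha)=0$,
and hence that $\alpha=0$.
\end{proof}

\begin{example}
Let $\C^\times$ act with weights $(1,-1,0,0,0,0)$ on the quadric
$x_1x_2+x_3x_4+x_5x_6=0$ in $\PP^5$. The fixed components are two points and
$F=\PP^1\times\PP^1$. Corollary \ref{betti} gives $P(M_\la,t)=1+2t^2+3t^4+2t^6$. The map
$H^2(V)\to H^2(F)$ is not onto, so $\Psi$ is not injective and the ring is not level. Indeed $V$ has
only two nice quotients, both isomorphic to $\PP^3$. The conormal quotients are two copies of $\PP^3$
and a $\PP^1$-bundle over $F$, and the last one detects the missing class.
\end{example}

\begin{example}\label{nonabelian}
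We end by showing that $G$ cannot be replaced by a reductive group. Let $s=x_0x_1x_2$, a section of
$\OO(3)$ on $\PP^3$. The Borel subgroup $B\subset GL_2$ acts on $\OO(3)\oplus\OO$ by
$$\begin{pmatrix}a&b\\0&c\end{pmatrix}\cdot(y,z)=(ay+bsz,\ cz).$$
Let $Y$ be the bundle of lines in $\OO(3)\oplus\OO$. Put $G=GL_2$ and
$$V=G\times^B(Y\times\C^2)\cong(G\times^BY)\times\C^2.$$
Then $V$ is smooth and projective over $\C^2$, with $\OO(V)^G=\C$ and $d=3$. Let $\la$ be the trace.
We have $\mu^{-1}(\la)=G\times^B\mu_B^{-1}(\la)$, where $\mu_B$ is the moment map for $B$ on
$T^*(Y\times\C^2)$.

The section $z=0$ of $Y$ is fixed by $B$, and every $v\in\C^2$ is killed by an upper triangular matrix
of nonzero trace. So $\mu_B^{-1}(\la)$ lies over the chart $z=1$. Let $\zeta,w_1,w_2$ be the cotangent
coordinates dual to $y,v_1,v_2$. The equations of $\mu_B^{-1}(\la)$ are
$$\zeta y+w_1v_1=1,\qquad \zeta s+w_1v_2=0,\qquad -\zeta y+w_2v_2=1.$$
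Over a point with $v_2=0$ and $yv_1\ne0$, they can be solved if and only if $s=0$. Thus the image of
$\mu^{-1}(\la)$ in $V$ is not open. It is not a union of semistable loci, and Theorem A fails.

The equations force $\zeta\ne0$ and $(w_1,v_2)\ne0$. Let $Q$ be the variety of tuples
$(x,\zeta,w_1,v_2)$, with $x\in\PP^3$, that satisfy these two conditions and the middle equation.
Then $\mu_B^{-1}(\la)\to Q$ is a $B$-equivariant affine bundle. The group $B$ acts on $Q$ through its
diagonal torus $T$, scaling $\zeta,w_1,v_2$ by $c/a,\ 1/a,\ c$. Each of the open sets $w_1\ne0$ and
$v_2\ne0$ in $Q$ is a principal $T$-bundle over $\PP^3$, and they overlap exactly over
$U=\{s\ne0\}\cong(\C^\times)^2\times\C$. A unipotent element translates $(v_1,w_2)$ by
$b(v_2,-w_1)$. Hence $B$ acts freely on $\mu_B^{-1}(\la)$, and $\la$ is a regular value.

The Mayer--Vietoris sequence for $H^*(M_\la)=H^*_T(Q)$ reads
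$$\cdots\to H^{k-1}(U)\to H^k(M_\la)\to H^k(\PP^3)^{\oplus2}\to H^k(U)\to\cdots,$$
and the last map is zero for $k>0$. The Betti numbers of $M_\la$ are therefore $1,0,4,1,2,0,2$.
Since $b_2>b_4$, no class has the Lefschetz property. Since $b_3$ is odd, the cohomology is not pure.
\end{example}

\end{document}
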